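# Limits on the Reduction of Quantum Phase Fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verma and Pathak showed that several intermediate states bring the Carruthers–Nieto phase fluctuation parameter $U$, in the Barnett–Pegg formalism, below its coherent state value $1/2$. The known lower bound $1/4$ cannot be attained. We determine how far the reduction can go when the mean photon number is at most $n$. Every state satisfies $U\ge \frac14+\frac{3}{16[(2n)^{2/3}+3]}$, and this bound is sharp up to $O(n^{-4/3})$. Hypergeometric states and cubic phase states attain the optimal excess over $1/4$ asymptotically, while binomial states miss it by the factor $5^{2/3}$. For mixtures of Gaussian states the least excess is asymptotic to $\frac5{48}(6/n)^{2/5}$. For states with nonnegative Wigner function it is $\frac14n^{-2/3}[(\ln n)^{2/3}-2^{1/3}|a_1|+o(1)]$, where $a_1$ is the first zero of the Airy function. The depth of the reduction therefore reveals, in turn, nonclassicality, quantum non-Gaussianity and Wigner negativity.

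**PACS numbers:** 42.50.Lc, 42.50.Ar, 42.50.Dv

## 1 Introduction

Light is called nonclassical when it is not a mixture of coherent states. A common way to detect this is to find a fluctuation smaller than any such mixture allows. Carruthers and Nieto [1] combined the fluctuations of photon number and phase into one parameter $U$. In the Barnett–Pegg (BP) formalism [2], coherent states have $U=1/2$, and Gupta and Pathak [3] showed that a smaller value implies sub-Poissonian statistics. Verma and Pathak [4] found $U<1/2$ in binomial, hypergeometric and other intermediate states, and observed that the depth of the reduction depends on the parameters of the state. The criterion has since been applied to further families [5, 6].

Less is known about how deep the reduction can be. The uncertainty principle gives $U\ge1/4$. In the BP formalism this is equivalent to the number–annihilation operator uncertainty relation of Urizar-Lanz and Tóth [7]. They showed numerically that it can be nearly saturated, described the optimal states as ground states of a driven nonlinear oscillator, and noted that the same moments can reveal non-Gaussianity. Adam *et al.* [8] computed the optimal states numerically. Hradil *et al.* [9] stressed that the relation is not tight, and studied a saturable relation that involves further quadrature moments. To our knowledge, the size of the gap above $1/4$ has not been determined analytically. We also know of no limit on $U$ specific to states with nonnegative Wigner function, a class strictly larger than the Gaussian mixtures [10].

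We answer both questions. Let $U_{\rm G}(n)$, $U_{\rm W}(n)$ and $U_{\rm all}(n)$ be the infima of $U$, at mean photon number at most $n$, over the three classes below. As $n\to\infty$ we obtain the following values.

| Class of states | Least value of $U-\frac14$ |
|---|---|
| Mixtures of Gaussian states | $\frac5{48}(6/n)^{2/5}+O(n^{-4/5})$ |
| Nonnegative Wigner function | $\frac14n^{-2/3}\left[(\ln n)^{2/3}-2^{1/3}\lvert a_1\rvert+o(1)\right]$ |
| All states | $\frac3{16}(2n)^{-2/3}+O(n^{-4/3})$ |

Here $a_1=-2.338\ldots$ is the first zero of the Airy function $\mathrm{Ai}$.

Section 2 derives an uncertainty relation that strengthens $U\ge1/4$ at every photon number. Section 3 compares intermediate states and cubic phase states with this relation, and then finds the Gaussian and Wigner-positive limits. Section 4 concludes.

## 2 Measure of quantum phase fluctuations: a sharper lower bound

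Let $x=(a+a^\dagger)/\sqrt2$, $p=(a-a^\dagger)/(i\sqrt2)$ and $N=a^\dagger a$. Write $\bar N=\langle N\rangle$ and $V=(\Delta N)^2$. The BP cosine and sine operators are $C=x/\sqrt{2\bar N+1}$ and $S=p/\sqrt{2\bar N+1}$, and

$$
U=V\,\frac{(\Delta S)^2+(\Delta C)^2}{\langle S\rangle^2+\langle C\rangle^2}
=V\left(\frac{\bar N+\frac12}{|\langle a\rangle|^2}-1\right).\tag{1}
$$

We consider pure or mixed states with $\langle N^2\rangle<\infty$ and $\langle a\rangle\neq0$. Quadratic polynomials in $x,p$ are bounded relative to $N$. The expectation of a product of two of them is therefore defined as an inner product, and the operator identities below extend from finite Fock superpositions by continuity.

A phase rotation preserves $U$ and each class of states, so we take $\langle p\rangle=0$ and $X=\langle x\rangle>0$. Put

$$
\xi=x-X,\qquad v_x=\langle\xi^2\rangle,\qquad v_p=\langle p^2\rangle,\qquad T=v_x+v_p .
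$$

Then

$$
U=\frac{VT}{X^2},\qquad 2\bar N+1=X^2+T,\qquad T\ge1,\qquad X^2\le2\bar N.\tag{2}
$$

Consider the operator

$$
B=N-\bar N+i\lambda p=\tfrac12(p^2+\xi^2-T)+X\xi+i\lambda p,\qquad \lambda=\frac X{2T}.\tag{3}
$$

The eigenstates of such operators are the crescent states discussed in [9]. Set

$$
w=4U-1,\qquad r=v_x/T,\qquad \omega=w-r .
$$

Since $[N,p]=ix$,

$$
\mathcal E:=\langle B^\dagger B\rangle=V+\lambda^2v_p-\lambda X=\frac{X^2\omega}{4T}.\tag{4}
$$

Thus $w=r+\omega$ is a sum of two nonnegative terms. We now show that they cannot both be very small.

Let $D=(\xi p+p\xi)/2$. The commutation relation gives

$$
\{\xi,p^2\}=\{D,p\}=2p\xi p,\qquad \{\xi^2,p^2\}=2D^2-\tfrac32,\qquad -i[D,N]=p^2-\xi x .
$$

Consequently,

$$
\begin{aligned}
2\,\mathrm{Re}\langle\xi B\rangle&=\langle p\xi p\rangle+\langle\xi^3\rangle+2Xv_x-\lambda,\\
2\,\mathrm{Im}\langle DB\rangle&=v_p-v_x+2\lambda\langle p\xi p\rangle,\\
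2\,\mathrm{Re}\langle\xi^2B\rangle&=\langle D^2\rangle-\tfrac34+\langle\xi^4\rangle-Tv_x+2X\langle\xi^3\rangle .
\end{aligned}
$$

Multiply these equations by $2X$, $-2T$ and $-1$, respectively, and add. Both third moments cancel, leaving

$$
\begin{aligned}
&(4X^2+T)v_x+\tfrac34-\frac{X^2}T-2T(v_p-v_x)\\
&\quad=\big[\langle D^2\rangle-4T\,\mathrm{Im}\langle DB\rangle\big]
+\big[\langle\xi^4\rangle-2\,\mathrm{Re}\langle\xi^2B\rangle\big]
+4X\,\mathrm{Re}\langle\xi B\rangle .
\end{aligned}\tag{5}
$$

By the Cauchy–Schwarz inequality, the three terms on the right are at least $-4T^2\mathcal E$, $-\mathcal E$ and $-4X\sqrt{v_x\mathcal E}$. Dividing by $X^2T$ and using (4), we find

$$
\sigma:=\frac1{T^2}+\frac{2T}{X^2}
\le4r+\frac{5Tr}{X^2}+\frac3{4X^2T}+\Big(1+\frac1{4T^2}\Big)\omega+\frac2T\sqrt{r\omega}.
$$

Heisenberg's inequality gives $\frac14\le v_xv_p\le rT^2$, so $3/(4X^2T)\le3Tr/X^2$. Also $2\sqrt{r\omega}/T\le\omega+r/T^2$. Hence

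$$
\sigma\le\Big(4+\frac{8T}{X^2}+\frac1{T^2}\Big)r+\frac94\,\omega\le4(1+\sigma)w .
$$

We have proved that every state satisfies

$$
U\ge\frac14+\frac{\sigma}{16(1+\sigma)},\qquad \sigma=\frac1{T^2}+\frac{2T}{X^2}.\tag{6}
$$

This relation involves only $\bar N$, $V$ and $|\langle a\rangle|$, the same quantities as $U\ge1/4$. The arithmetic–geometric mean inequality gives $\sigma\ge3X^{-4/3}\ge3(2\bar N)^{-2/3}$. Therefore

$$
\boxed{\,U\ge\frac14+\frac{3}{16\,[(2\bar N)^{2/3}+3]}\,}\tag{7}
$$

Relation (6) also locates the nearly optimal states. Write $\asymp$ for equality up to constant factors. If $\bar N\le n$ and $U-\frac14=O(n^{-2/3})$, both terms of $\sigma$ are $O(n^{-2/3})$. Together with (2), this forces

$$
\bar N\asymp X^2\asymp n,\qquad T\asymp n^{1/3},\qquad V\asymp n^{2/3}.\tag{8}
$$

## 3 Quantum phase fluctuations in intermediate and extremal states

For a state $\sum_j\sqrt{P_j}\,|j\rangle$ we have

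$$
\langle a\rangle=\mathbb E\sqrt{(j+1)P_{j+1}/P_j},\tag{9}
$$

where $\mathbb E$ averages over $P_j$. We first apply this to two of the families studied in [4].

### 3.1 Binomial state

The binomial state [11] has $P_j=\binom Mj(1-q)^jq^{M-j}$, so $\bar N=M(1-q)$ and $V=q\bar N$. By (8), it is enough to consider $\bar N\asymp n$ and $V\asymp n^{2/3}$.

Put $Y=(M-j)/(Mq)$. Equation (9) becomes $\langle a\rangle=\sqrt{\bar N}\,\mathbb E\sqrt Y$. The variable $Y$ has mean $1$ and variance $\beta=(1-q)^2/V$. Its third, fourth and sixth central moments are $(1+o(1))\beta^2$, $(3+o(1))\beta^2$ and $O(\beta^3)$. The fourth-order Taylor expansion of $\sqrt Y$ about $1$ has error $O(|Y-1|^5)$ for all $Y\ge0$. Thus

$$
\mathbb E\sqrt Y=1-\frac\beta8-\frac{7\beta^2}{128}+o(\beta^2),\qquad
(\mathbb E\sqrt Y)^{-2}=1+\frac\beta4+\frac{5\beta^2}{32}+o(\beta^2).
$$

Substitution in (1) gives

$$
U=\frac14+\frac{V^2}{4\bar N^2}+\frac5{32V}+o(n^{-2/3}).\tag{10}
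$$

The best choice is $\bar N\sim n$ and $V^3\sim5n^2/16$. The least excess among binomial states is therefore asymptotic to $5^{2/3}\cdot\frac3{16}(2n)^{-2/3}$. They reach the exponent in (7), but not its constant.

### 3.2 Hypergeometric state

Take integers $n$ and $h\asymp n^{2/3}$. The hypergeometric state $|L,M,\frac12\rangle$ [12] with $L=2(n+h)$ and $M=2n$ has

$$
P_j=\binom{n+h}j\binom{n+h}{2n-j}\Big/\binom{2n+2h}{2n},\qquad
\bar N=n,\qquad V=\frac{nh}{2n+2h-1}.
$$

The variable $\kappa=n-j$ is symmetric and lies in $[-h,h]$. Equation (9) gives

$$
\langle a\rangle=\sqrt{\frac{nh}{h+1}}\;\mathbb E\,g(\kappa),\qquad
g(\kappa)=\left[\frac{(1+\kappa/h)(1+\kappa/n)}{1-\kappa/(h+1)}\right]^{1/2}.
$$

Hoeffding's inequality for $2h$ draws without replacement [13] states that $\Pr(|\kappa|\ge t)\le2e^{-t^2/h}$. Hence $\mathbb E\kappa^6=O(h^3)$, and the region $|\kappa|>h/2$ contributes an exponentially small amount. The same tail bound and the normal limit of the hypergeometric law give $\mathbb E\kappa^4=(3+o(1))V^2$.

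On $|\kappa|\le h/2$, expand $g$ through fifth order, with remainder $O(\kappa^6/h^6)$. The odd powers average to zero. With $q=h/n$, the coefficients of $\kappa^2$ and $\kappa^4$ are

$$
\begin{aligned}
g_2&=\frac18\Big(\frac1h+\frac1{h+1}+\frac1n\Big)^2-\frac14\Big(\frac1{h^2}-\frac1{(h+1)^2}+\frac1{n^2}\Big)\\
&=\frac1{2h^2}\Big(1+q-\frac{q^2}4-\frac2h+o(h^{-1})\Big),\qquad
g_4=\frac{3+o(1)}{8h^4}.
\end{aligned}
$$

Since $V=\frac h{2(1+q)}(1+O(1/n))$, we obtain

$$
\mathbb Eg=1+\frac1{4h}-\frac{q^2}{16h}-\frac7{32h^2}+o(h^{-2}),
$$

$$
\frac{n+\frac12}{\langle a\rangle^2}-1=\frac{1+q}{2h}+\frac{q^2}{8h}+\frac1{8h^2}+o(h^{-2}).
$$

Therefore

$$
U=\frac14+\frac{h^2}{16n^2}+\frac1{16h}+o(n^{-2/3}).\tag{11}
$$

For $h^3\sim n^2/2$ the excess is asymptotic to $\frac3{16}(2n)^{-2/3}$. By (7), this intermediate state is asymptotically optimal among all quantum states.

### 3.3 Cubic phase state

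We next construct a family with a smaller error term. It is also the basis of Section 3.5. Introduce canonical variables $z$ and $k=-i\partial_z$ by

$$
\ell=(2X)^{-1/3},\qquad \xi=\ell\tilde z,\qquad \tilde z=z-\bar z,\qquad p=k/\ell,\tag{12}
$$

where $\bar z=\langle z\rangle$ fixes the origin of $z$. With $Q=z+k^2$, equations (2) and (3) give the exact formula

$$
U=\mathrm{Var}(Q+\ell^4\tilde z^2)\,\big(\mathrm{Var}\,k+\ell^4\,\mathrm{Var}\,z\big).\tag{13}
$$

For $\mu>0$ define

$$
A=Q-\mu^2+2i\mu k=z-(\partial_z-\mu)^2,\qquad [A,A^\dagger]=4\mu .
$$

Conjugation by $e^{ik^3/3}$ changes $Q$ into $z$. Thus $A/(2\sqrt\mu)$ is unitarily equivalent to an ordinary annihilation operator. Its vacuum is a finitely squeezed cubic phase state [14],

$$
\chi(z)=\mathcal N_\mu e^{\mu z}\mathrm{Ai}(z)
=\frac{\mathcal N_\mu}{2\pi}\int e^{i(k+i\mu)^3/3+ikz}\,dk,\qquad
\mathcal N_\mu=(8\pi\mu)^{1/4}e^{-\mu^3/3}.\tag{14}
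$$

In this state $\langle Q\rangle=\mu^2$, $\langle k\rangle=0$, $\mathrm{Var}\,Q=\mu$ and $\mathrm{Var}\,k=1/(4\mu)$. The normalization follows from Plancherel's theorem and gives $\langle e^{tz}\rangle=\mathcal N_\mu^2/\mathcal N_{\mu+t/2}^2$. Hence $z$ has mean $\mu^2-1/(4\mu)$, variance $\mu+1/(8\mu^2)$ and fourth cumulant $3/(16\mu^4)$.

More generally, consider the mixture of the states $\chi(z+s)$ with a random shift $s$. Since $(Q-\mu^2)\chi=-2\mu\chi'$, integration by parts gives

$$
\mathrm{Re}\langle(Q-\mu^2)\phi(z)\rangle_\chi=\mu\langle\phi'(z)\rangle_\chi
$$

for real polynomials $\phi$. In the mixture, the symmetrized covariance of $Q$ and $\tilde z^2$ is therefore $-\mathbb E(s-\mathbb Es)^3$. Equation (13) becomes

$$
\begin{aligned}
U={}&\Big[\mu+\mathrm{Var}\,s-2\ell^4\,\mathbb E(s-\mathbb Es)^3+\ell^8\,\mathrm{Var}(\tilde z^2)\Big]\\
&\times\Big[\frac1{4\mu}+\ell^4\Big(\mu+\frac1{8\mu^2}+\mathrm{Var}\,s\Big)\Big].
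\end{aligned}\tag{15}
$$

For $\mu$ bounded away from zero, $\mathrm{Var}(\tilde z^2)=O(\mu^2+\mathbb Es^4)$. In both of our uses of (15), $T=\ell^{-2}\mathrm{Var}\,k+\ell^2\mathrm{Var}\,z=O(X^{2/3})$. By (2) we can then choose $X$ so that

$$
\bar N=n,\qquad X^2=2n+O(n^{1/3}),\qquad \ell^4=\tfrac14n^{-2/3}+O(n^{-4/3}).\tag{16}
$$

For $s=0$, equation (15) reads $U=\frac14+\ell^4\big(\mu^2+\frac1{8\mu}\big)+O(\ell^8)$. Take $\mu^3=1/16$ and compare with (7). This proves

$$
\boxed{\,U_{\rm all}(n)=\frac14+\frac3{16}(2n)^{-2/3}+O(n^{-4/3})\,}\tag{17}
$$

### 3.4 Gaussian states and their mixtures

Consider a pure Gaussian state whose mean quadrature vector has length $d$ and whose total quadrature variance is $t\ge1$. The standard formula for its number variance (see [7]) gives

$$
V\ge F(d,t):=\frac{d^2}{2(t+\sqrt{t^2-1})}+\frac{t^2-1}2,
$$

with equality when the squeezing is along the mean field. The function $F$ increases with $d$. It is jointly convex, because $d^2/y$ is jointly convex and decreasing in $y>0$, while $t+\sqrt{t^2-1}$ is concave.

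Every mixture of Gaussian states is a mixture of pure ones. Now let $t$ denote the average total quadrature variance of its components. Variances are concave under mixing, so $T\ge t$, and $V$ is at least the average of $F$. The average of $d$ is at least $X$. Jensen's inequality then gives $V\ge F(X,t)$. Using $X^2\le2n$, we obtain for every $n$

$$
U_{\rm G}(n)\ge\min_{t\ge1}\left[\frac t{2(t+\sqrt{t^2-1})}+\frac{t(t^2-1)}{4n}\right].\tag{18}
$$

The bracket equals $\frac14+\frac1{16t^2}+\frac{t^3-t}{4n}$ plus a nonnegative $O(t^{-4})$ term. Its minimum thus occurs at $t\asymp n^{1/5}$, and the leading terms are minimized by $t^5=n/6$. The amplitude-squeezed state with this $t$ and $X^2=2n+1-t$ attains the resulting value up to $O(n^{-4/5})$. Hence

$$
\boxed{\,U_{\rm G}(n)=\frac14+\frac5{48}\Big(\frac6n\Big)^{2/5}+O(n^{-4/5})\,}\tag{19}
$$

A value of $U$ below the right side of (18) excludes every Gaussian mixture. The optimized binomial and hypergeometric states pass this test for all large $n$.

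### 3.5 States with nonnegative Wigner function

Set

$$
f(t)=\mathrm{Ai}(2^{2/3}t),\qquad b=2^{-2/3}|a_1|,\qquad I(t)=\int_t^\infty f(u)\,du .
$$

We use the following standard properties [15]. The function $f$ is positive on $(-b,\infty)$ and negative on $(-b-1,-b)$, and $|f|<1$. Also $I(t)\to2^{-2/3}$ as $t\to-\infty$, and $I(\mu^2)\asymp\mu^{-3/2}e^{-4\mu^3/3}$ as $\mu\to\infty$. Finally,

$$
\mathrm{Ai}(z+y)\,\mathrm{Ai}(z-y)=\frac{2^{-1/3}}\pi\int f(z+k^2)\,e^{2iky}\,dk.\tag{20}
$$

Equation (20) gives the known Wigner function of the cubic phase state [16, 17],

$$
W_\chi(z,k)=\frac{2^{-1/3}}\pi\,\mathcal N_\mu^2\,e^{2\mu z}f(z+k^2).\tag{21}
$$

Its negative volume is exponentially small for large $\mu$, as shown by Arnhem *et al.* [17]. We first remove this negativity by a small admixture of shifted states. We then prove that no Wigner-positive state does asymptotically better.

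#### 3.5.1 A Wigner-positive mixture of cubic phase states

Put $y=0$ in (20), replace $z$ by $t+k'^2$, and integrate over $k'$. Polar coordinates in the $(k,k')$ plane give

$$
I(t)=2^{1/3}\int\mathrm{Ai}(t+k'^2)^2\,dk'>0 .
$$

Since $I$ has a positive limit at $-\infty$, its infimum on $(-\infty,0]$ is positive. On $[0,\infty)$ it decreases to zero. Thus, for large $\mu$,

$$
I(t)\ge I(\mu^2)\qquad\text{for all }t\le\mu^2.\tag{22}
$$

Let the law of the shift $s$ be proportional to a unit mass at $0$ plus the density $e^{-2\mu s}/I(\mu^2)$ on $s\ge\mu^2+b$. By (21), the Wigner function of the mixture is a positive multiple of

$$
e^{2\mu z}\left[f(t)+\frac{I(t+\mu^2+b)}{I(\mu^2)}\right],\qquad t=z+k^2 .
$$

For $t\ge-b$ both terms in the bracket are nonnegative. For $t<-b$ the second is at least $1$ by (22), while $|f|<1$. The mixture is therefore Wigner-positive.

The added density has total weight

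$$
\gamma=\frac{e^{-2\mu^3-2b\mu}}{2\mu I(\mu^2)}=O\big(\mu^{1/2}e^{-\frac23(\mu^3+3b\mu)}\big).
$$

Choose $\mu$ by $\mu^3+3b\mu=\ln n+6\ln\ln n$. Then $\mu^2=(\ln n)^{2/3}-2b+o(1)$, and $\mathbb Es^j=O(\mu^{2j}\gamma)=o(n^{-2/3})$ for $1\le j\le4$. Equations (15) and (16) yield

$$
U_{\rm W}(n)\le\frac14+\frac{(\ln n)^{2/3}-2b+o(1)}{4n^{2/3}}.\tag{23}
$$

#### 3.5.2 Arbitrary Wigner-positive states

Let $\rho$ be Wigner-positive with $\bar N\le n$. To prove the reverse of (23), we may assume that

$$
w=4U-1\le\eta:=(\ln n/n)^{2/3}.
$$

Below, $\tilde O$ denotes a bound up to a constant times a fixed power of $\ln n$, uniformly in $\rho$.

*Scales.* For large $n$, relation (6) gives $\sigma\le5\eta$. Therefore

$$
(5\eta)^{-1/2}\le T\le5\eta n,\qquad 2(5\eta)^{-3/2}\le X^2\le2n .
$$

Use the variables (12), with

$$
\mu=\lambda\ell=\Big(\frac{X^2}{16T^3}\Big)^{1/3},\qquad \bar z=\mu^2-\frac1{4\mu}.\tag{24}
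$$

The quantities $\mu$, $1/\mu$, $|\bar z|$ and $(n^{1/3}\ell^2)^{\pm1}$ are all $\tilde O(1)$. Since $\ell^2T=1/(4\mu)$, equation (3) becomes

$$
2\ell^2B=A+\ell^4\tilde z^2 .
$$

Write $\rho=\sum_j|\psi_j\rangle\langle\psi_j|$, and regard $\Psi(z)=(\psi_j(z))_j$ as one vector-valued function of norm $1$. By (4) and $r,\omega\le w$,

$$
\|2\ell^2B\Psi\|^2=\mu\omega=\tilde O(n^{-2/3}),\qquad
\|\tilde z\Psi\|^2=\frac{rT}{\ell^2}=\tilde O(1),\qquad
\|\Psi'\|^2\le\frac1{4\mu}.\tag{25}
$$

*Approximation by a cubic phase state.* Let $\theta(z)=\theta_0(\tilde z/n^{1/3})$, where $\theta_0$ is a fixed smooth function with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Then

$$
A(\theta\Psi)=\theta\,(2\ell^2B\Psi)-\ell^4\tilde z^2\theta\Psi-2\theta'(\Psi'-\mu\Psi)-\theta''\Psi .
$$

By (25), each term has norm $\tilde O(n^{-1/3})$. For the second term we use $|\tilde z|\le2n^{1/3}$ on the support of $\theta$. Also $\|(1-\theta)\Psi\|\le n^{-1/3}\|\tilde z\Psi\|\to0$.

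Decompose

$$
\theta\Psi=\chi\,u+\Gamma,
$$

where $u$ is a constant vector and every component of $\Gamma$ is orthogonal to $\chi$. Since $A/(2\sqrt\mu)$ is an annihilation operator with vacuum $\chi$,

$$
4\mu\|\Gamma\|^2\le\|A\Gamma\|^2,\qquad
\|A^\dagger\Gamma\|^2=\|A\Gamma\|^2+4\mu\|\Gamma\|^2 .
$$

Now $A\Gamma=A(\theta\Psi)$ and $A-A^\dagger=4\mu\,\partial_z$. Hence both $\|\Gamma\|$ and $\|\Gamma'\|$ are $\tilde O(n^{-1/3})$. It follows that $|u|\to1$ and

$$
\delta:=\sup_z|\Gamma(z)|\le\big(\|\Gamma\|\,\|\Gamma'\|\big)^{1/2}=\tilde O(n^{-1/3}).\tag{26}
$$

*A local test of positivity.* Fix $0<\epsilon<1$ and put $\zeta=-b-\epsilon$. The function

$$
R(y)=\sum_j\psi_j(\zeta+y)\overline{\psi_j(\zeta-y)}
$$

is continuous and integrable. Its Fourier transform $\int R(y)e^{-2iky}dy=\pi W_\rho(\zeta,k)$ is nonnegative, because the affine canonical change (12) preserves Wigner positivity. Thus $R$ is positive definite:

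$$
\sum_{i,j}c_i\bar c_j\,R(y_i-y_j)\ge0\tag{27}
$$

for every finite choice of real $y_j$ and complex $c_j$.

We claim that $K(y)=\mathrm{Ai}(\zeta+y)\mathrm{Ai}(\zeta-y)$ violates (27) even when all $y_j$ lie in $[0,\epsilon]$. The measure $d\nu=|f(\zeta+k^2)|\,dk$ decays faster than every exponential. If $\phi\in L^2(\nu)$ is orthogonal to $e^{2iky}$ for all $y\in[0,\epsilon]$, then the Fourier transform of $\phi\,d\nu$ is entire and vanishes on an interval. Hence $\phi=0$, and these exponentials span a dense subspace of $L^2(\nu)$.

Since $f(\zeta)<0$, the set where $f(\zeta+k^2)<0$ has positive measure. Approximate its indicator in $L^2(\nu)$ by a finite sum $\sum_jc_je^{2iky_j}$. Equation (20) then gives

$$
\sum_{i,j}c_i\bar c_jK(y_i-y_j)
=\frac{2^{-1/3}}\pi\int f(\zeta+k^2)\Big|\sum_jc_je^{2iky_j}\Big|^2dk<0,\tag{28}
$$

as claimed. The $c_j$ and $y_j$ depend only on $\epsilon$.

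*The resulting bound.* For large $n$ we have $\theta=1$ on $[\zeta-\epsilon,\zeta+\epsilon]$. Put $\tau=\mathcal N_\mu e^{\mu\zeta}$. By (14) and (26),

$$
R(y)=|u|^2\tau^2K(y)+O\big(\delta\tau e^{\epsilon\mu}+\delta^2\big),\qquad |y|\le\epsilon .
$$

Inequalities (27) and (28) can both hold only if $\tau^2=O_\epsilon(\delta\tau e^{\epsilon\mu}+\delta^2)$. This implies $\tau=O_\epsilon(\delta e^{\epsilon\mu})$. Taking logarithms and using (26), we obtain

$$
\mu^3+3(b+2\epsilon)\mu\ge\ln n-O_\epsilon(\ln\ln n).
$$

The left side increases with $\mu$, so

$$
\mu^2\ge(\ln n)^{2/3}-2b-4\epsilon-o(1).
$$

By (24) and $X^2\le2n$, we have $\sigma\ge T^{-2}\ge4\mu^2n^{-2/3}$. Relation (6) now gives

$$
U-\frac14\ge\frac{\mu^2}{4n^{2/3}(1+5\eta)}
\ge\frac{(\ln n)^{2/3}-2b-4\epsilon-o(1)}{4n^{2/3}} .
$$

The error term is uniform in $\rho$, and $\epsilon$ is arbitrary. Together with (23), this proves

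$$
\boxed{\,U_{\rm W}(n)=\frac14+\frac{(\ln n)^{2/3}-2^{1/3}|a_1|+o(1)}{4\,n^{2/3}}\,}\tag{29}
$$

In particular, any family of pure or mixed states with $\bar N\le n$ and $U-\frac14=O(n^{-2/3})$ has Wigner negativity for all large $n$.

## 4 Conclusions

The reduction of $U$ found in [4] is limited, at every photon number, by the explicit bound (7). This bound strengthens the number–annihilation operator uncertainty relation and is sharp up to $O(n^{-4/3})$. Among the intermediate states, the symmetric hypergeometric state is asymptotically optimal, while the best binomial state has an excess over $1/4$ that is $5^{2/3}$ times as large.

The depth of the reduction also carries information beyond sub-Poissonian statistics. For large $n$,

$$
\frac14<U_{\rm all}(n)<U_{\rm W}(n)<U_{\rm G}(n)<\frac12 .
$$

Passing from Gaussian mixtures to all Wigner-positive states improves the exponent of the excess from $2/5$ to $2/3$. Wigner negativity then removes the remaining factor $(\ln n)^{2/3}$.

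Inequalities (7) and (18) apply at any photon number. The Wigner threshold (29) is asymptotic, and using it at a given $n$ would require an explicit bound on its remainder, which we have not derived.
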